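\documentclass[10pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,cite,hyperref}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Modified scattering in disordered media]{Modified scattering and recovery of the nonlinearity for large solutions in disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional equation
\[
(i\partial_t+\Delta)u=[\lambda+a]|u|^2u,
\]
where the bounded function $a$ need not decay or have any regularity. We assume a power saving in the Fourier integrals of $a$ over intervals, which holds almost surely for media built from independent random variables. We prove modified scattering for arbitrarily large data when $\lambda\geq0$ and $a$ is sufficiently close to zero in the weak-$*$ topology, and for small data when $a$ has any size. The modulus of the modified scattering map on any open set of data determines $\lambda$ and $a$.
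\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta)u=[\lambda+a]|u|^2u,\\
u|_{t=0}=u_0\in H^{1,1},
\end{cases}
\end{equation}
where $\lambda\in\R$, $a:\R\to\R$ is bounded, and $\|u\|_{H^{1,1}}=\|u'\|_{L^2}+\|\langle x\rangle u\|_{L^2}$. Chen and Murphy \cite{CM} proved that if $\lambda=1$ and $a$ is localized, then small solutions exhibit modified scattering and the associated map determines $a$. In that setting the unknown term is short-range. Here $a$ may fill the whole line, so that $a|u|^2u$ decays no faster than the leading nonlinearity, and the solutions may be large.

In place of decay, we ask that the medium have no Bragg peaks, in the following quantitative sense.

\begin{definition}[Diffuse]\label{D:diffuse}
Let $0<\delta\leq\frac12$. We call $a:\R\to\R$ \emph{diffuse} (with exponent $\delta$) if
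\[
[a]_\delta:=\|a\|_{L^\infty}+\sup\, L^{\delta-1}\biggl|\int_I a(x)e^{ix\xi}\,dx\biggr|<\infty.
\]
The supremum is over $L\geq1$, $\xi\in\R$, and intervals $I\subset[-L^{10},L^{10}]$ with $|I|\leq L$.
\end{definition}

Examples include $\cos(x^2)$ and all bounded functions in $L^p$ with $p<\infty$. The main example is $a=\sum_n\omega_n1_{[n,n+1)}$, where the $\omega_n$ are independent, uniformly bounded, and of mean zero. This function is almost surely diffuse for every $\delta<\frac12$. Indeed, for each integer $L$ it suffices to consider polynomially many sums $\sum\omega_ne^{in\xi}$ of length at most $L$, with $\xi$ in a grid of spacing $L^{-2}$ in $[0,2\pi]$. Hoeffding's inequality and the Borel--Cantelli lemma then apply.

Our main result is the following. Here $\F$ is the unitary Fourier transform.

\begin{theorem}[Modified scattering]\label{T1}
Let $0<\delta\leq\frac12$ and $M\geq1$. There exist $c=c(\delta)>0$, $\eta=\eta(\delta,M)>0$, and $C=C(\delta,M)$ with the following property. Suppose that $|\lambda|$, $[a]_\delta$, and $\|u_0\|_{H^{1,1}}$ are at most $M$, and that either
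\begin{itemize}
\item[(i)] $\lambda\geq0$ and $|\int_0^xa|\leq\eta$ for all $|x|\leq\eta^{-1}$, or
\item[(ii)] $\|u_0\|_{L^2}\leq\eta$.
\end{itemize}
Let $u$ solve \eqref{nls}. Then there is a unique $w_+\in L^2\cap L^\infty$ such that the function $w(t)=w_+\exp\{-\frac{i\lambda}2|w_+|^2\log t\}$ satisfies
\begin{equation}\label{ms}
\|\F e^{-it\Delta}u(t)-w(t)\|_{L^2\cap L^\infty}\leq Ct^{-c}\qtq{for}t\geq1.
\end{equation}
Moreover, $u(t,x)=(2it)^{-\frac12}e^{i\frac{x^2}{4t}}[w+r](t,\frac{x}{2t})$, where
\begin{equation}\label{ms2}
\|r(T)\|_{L^2}+\biggl(\int_T^{2T}\|r(t)\|_{L^\infty}^6\,\tfrac{dt}t\biggr)^{\frac16}\leq CT^{-c}\qtq{for}T\geq1.
\end{equation}
\end{theorem}

Condition (i) does not require $u_0$ or $\|a\|_{L^\infty}$ to be small. Given any diffuse $a_0$ and any ball in $H^{1,1}$, it holds for small $\tau>0$ in each of three cases: weak disorder $a=\tau a_0$, finely mixed disorder $a=a_0(x/\tau)$, and distant disorder $a=a_01_{|x|>1/\tau}$.

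\begin{definition}[Modified scattering map]
Given $\lambda$ and a diffuse $a$, we set $S_{\lambda,a}(u_0)=w_+$ for every $u_0$ to which Theorem~\ref{T1} applies.
\end{definition}

The inverse problem can be solved without phase information, without knowing $\lambda$, and without using small solutions.

\begin{theorem}[Recovery of the nonlinearity]\label{T2}
If $u_0\in H^2$ lies in the domain of $S_{\lambda,a}$, then
\begin{equation}\label{energy}
\int\xi^2|S_{\lambda,a}(u_0)|^2\,d\xi=\int|u_0'|^2\,dx+\tfrac12\int[\lambda+a]|u_0|^4\,dx.
\end{equation}
Consequently, if $S_{\lambda,a}$ and $S_{\mu,b}$ are defined and have the same modulus on a nonempty open subset of $H^{1,1}$, then $\lambda=\mu$ and $a=b$ almost everywhere.
\end{theorem}

For $a=0$, small-data modified scattering is classical \cite{HN,LS,KP,IT}, and large defocusing solutions were described by inverse scattering \cite{DZ}. The closest predecessor of Theorem~\ref{T1}(i) is the perturbation theory of Deift and Zhou \cite{DZActa}, which allows large data and an additional term $\tau|u|^lu$ with $l>\frac72$ and $\tau$ small. Chen, Liu, and Tian \cite{CLT} treated $\tau a(x)|u|^lu$ with $l>3$ and $a$ Schwartz. These perturbations decay faster than the cubic term. For random cubic nonlinearities, global well-posedness and homogenization were established in \cite{HKV,HGN}; see also \cite{Nt} for homogenization in two dimensions. On the inverse side, \cite{CM} was extended in \cite{Xie} to include a delta potential, again for small data and localized $a$.

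We point out three limitations. We do not treat large data in an arbitrary diffuse medium. The $L^\infty$ bound in \eqref{ms2} is averaged in time. Finally, periodic media are excluded, and they produce a true resonance. For a free wave $u=e^{it\Delta}u_0$, a Fourier mode $e^{ikx}$ of $a$ contributes the leading term
\[
\int_1^Te^{itk(2\xi-k)}\,|\hat u_0|^2\hat u_0(\xi-k)\,\tfrac{dt}{2t}
\]
to Duhamel's formula, and this grows like $\log T$ at $\xi=k/2$.

Let us explain the proof. The usual argument controls $g=\F e^{-it\Delta}u$ in $H^1$, up to slow growth. A disordered medium, however, reflects part of the solution at all times. Heuristically, the wave reflected at time $T$ has $L^2$ norm $T^{-1/2}$ and oscillates in $\xi$ at scale $T^{-1}$. Thus $g$ is no better than $B^{1/2}_{2,\infty}$, which just fails to embed in $L^\infty$. We therefore propagate slightly less than half a derivative in $L^2$, together with a small H\"older exponent.

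There are three main ingredients. First, an estimate along the lines $x=\text{const}$ shows that any bounded medium nearly preserves the borderline regularity, and diffuseness supplies an additional power of time. Second, the linearized flow around a slowly varying profile of any size grows more slowly than every power of $t$. Third, this flow nearly commutes with very narrow cutoffs in $\xi$, which converts $L^2$ bounds into H\"older bounds. Together these give a finite-time criterion for modified scattering (Proposition~\ref{P}). Integrability is used only to verify this criterion when $a=0$.

Formula \eqref{Ny} below is the one used in \cite{KP,CM}, and our space-time norms follow Bourgain \cite{B}. Linearizations around large long-range profiles have been studied before, for example in \cite{BV,KM}.

Section~\ref{S2} contains notation and four linear estimates. We prove Theorem~\ref{T1} in Section~\ref{S3} and Theorem~\ref{T2} in Section~\ref{S4}.

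\section{Notation and preliminary results}\label{S2}

Throughout, $|\lambda|$, $[a]_\delta$, and $\|u_0\|_{H^{1,1}}$ are at most $M$, and implicit constants may depend on $\delta$ and $M$. We use the parameters
\[
\sigma=\tfrac{\delta}{400},\qquad 0<\gamma\ll1,\qquad \eps=\gamma^2.
\]
In exponents, $c$ and $C$ denote positive constants that depend on $\delta$ but not on $\gamma$ or $M$. The parameter $\gamma$ is fixed last and depends only on $\delta$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $F(v)=|v|^2v$.

Let $\|\psi\|_{BV(I)}=\|\psi\|_{L^\infty(I)}+\|\psi'\|_{L^1(I)}$. For $I$ and $L$ as in Definition~\ref{D:diffuse}, integration by parts gives
\begin{equation}\label{BV}
\biggl|\int_Ia(x)e^{ix\xi}\psi(x)\,dx\biggr|\lesssim L^{1-\delta}\|\psi\|_{BV(I)}.
\end{equation}

For functions of $\xi$, we denote the dual variable by $y$ and write $\check g=\F^{-1}g$. Fix a smooth even cutoff $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\leq R}$ be the multiplier $\varphi(y/R)$, and put $P_1=P_{\leq1}$ and $P_R=P_{\leq R}-P_{\leq R/2}$ for dyadic $R\geq2$. We round scales to dyadic numbers when necessary. Let $U=U(t)$ be the multiplier $e^{iy^2/4t}$, and define
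\[
g=\F e^{-it\Delta}u,\qquad v=Ug,\qtq{so that}u(t,x)=(2it)^{-\frac12}e^{i\frac{x^2}{4t}}v(t,\tfrac x{2t}).
\]
Then \eqref{nls} is equivalent to each of the equations
\begin{align}
i\partial_tv+\tfrac1{4t^2}\partial_\xi^2v&=\tfrac1{2t}[\lambda+a(2t\xi)]F(v),\label{veq}\\
i\partial_tg&=\lambda N(g,g,g)+A,\label{geq}
\end{align}
where
\[
N(g_1,g_2,g_3)=\tfrac1{2t}U^{-1}[Ug_1\,\overline{Ug_2}\,Ug_3],\qquad A=\tfrac1{2t}U^{-1}[a(2t\xi)F(v)].
\]
With $q=(y_1-y_2)(y_3-y_2)$, we have
\begin{equation}\label{Ny}
\check N(y)=\tfrac1{4\pi t}\iint_{y=y_1-y_2+y_3}e^{-i\frac q{2t}}\,\check g_1(y_1)\overline{\check g_2(y_2)}\check g_3(y_3).
\end{equation}

The equation is globally well-posed in $H^1$, with conservation of mass and of the energy on the right of \eqref{energy}; see \cite{Caz}. The Gagliardo--Nirenberg inequality gives $\|u\|_{H^1}\lesssim1$, and then $\frac d{dt}\|xu\|_2\leq2\|\partial_xu\|_2\lesssim1$. Hence
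\begin{equation}\label{E}
\|\langle\xi\rangle g(t)\|_2+\|\langle\xi\rangle v(t)\|_2+t^{-1}\|\partial_\xi g(t)\|_2\lesssim1\qtq{for}t\geq1.
\end{equation}

We write $\Phi_\rho(z)=z\exp\{-\frac{i\lambda}2|z|^2\log\rho\}$. Thus $\Phi_{t/T}$ is the flow of $i\partial_tz=\frac\lambda{2t}F(z)$. On bounded sets, $\Phi_\rho$ has Lipschitz constant $O(\langle\log\rho\rangle)$.

On an interval $J=[T,2T]$ we use the variable $s=T/t\in[\frac12,1]$ and the norms
\[
\|v\|_{L^p_*L^\infty}=\biggl(\int_J\|v(t)\|_\infty^p\,\tfrac{dt}t\biggr)^{\frac1p},\qquad\|\phi\|_\X=\|\phi\|_{H_s^{1/2+\eps}([\frac12,1];L^2)}.
\]
The letter $I$ will denote an arbitrary subinterval of $J$. The space $H^{1/2+\eps}$ is an algebra and is invariant under smooth changes of variable. Its elements are absolutely convergent superpositions of exponentials, in either $s$ or $t$. In particular, the $L_t^4L_x^\infty$ Strichartz estimate yields
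\begin{equation}\label{Str}
\|U\phi\|_{L^4_*L^\infty}\lesssim T^{\frac14}\|\phi\|_\X.
\end{equation}

Our first lemma is what permits large data. It concerns operators of the form
\begin{equation}\label{Lop}
\LL(t)z=\tfrac\lambda{2t}U^{-1}[V_1Uz+V_2\overline{Uz}].
\end{equation}

\begin{lemma}[Linearized flow]\label{L:flow}
Given $\nu>0$ and $B\geq1$, there exist $K\geq2$, $\rho>0$, and $T_1$ such that the following holds. Let $T_1\leq t_0\leq t_1$. Suppose that for each $T\in[t_0,t_1]$ there is a function $W$ with $\|\partial_\xi^jW\|_\infty\leq BT^{j/8}$ for $j=0,1,2$, such that $\ell=\Phi_{t/T}(W)$ obeys
\[
\int_T^{\min(KT,t_1)}\bigl(\|V_1-2|\ell|^2\|_\infty+\|V_2-\ell^2\|_\infty\bigr)\tfrac{dt}t\leq\rho.
\]
If $i\partial_tz=\LL z+E$ on $[t_0,t_1]$, then
\[
\|z(t_1)\|_2\lesssim_{\nu,B}\bigl(\tfrac{t_1}{t_0}\bigr)^\nu\biggl[\|z(t_0)\|_2+\sum_{j\geq0}\sup_{I\subset J_j}\Bigl\|\int_IE\,dt\Bigr\|_2\biggr],
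\]
where $J_j=[2^{-j-1}t_1,2^{-j}t_1]\cap[t_0,t_1]$.
\end{lemma}

\begin{proof}
On each $J_j$, adding $i\int E$ to $z$ replaces $E$ by $-\LL(i\int E)$, and $\int_{J_j}\|\LL\|\,dt\lesssim1$. By Duhamel's formula, we may therefore assume $E=0$. It suffices to bound the propagator from $T$ to $t\in[T,KT]$ by $C_B\log^2K$, with $C_B$ independent of $K$. We can then choose $K$ with $C_B\log^2K\leq K^\nu$ and iterate.

Fix $K$, and write $o(1)$ for quantities that vanish as $\rho+T^{-1}\to0$. Normalize $\|z(T)\|_2=1$, so that $\|z(t)\|_2\lesssim_K1$. Then $\zeta=Uz$ solves
\begin{equation}\label{zeta}
i\partial_t\zeta+\tfrac1{4t^2}\zeta''=\tfrac\lambda{2t}(2|\ell|^2\zeta+\ell^2\bar\zeta)+o_{L_t^1L^2}(1).
\end{equation}
Let $c_*\in(0,1)$ be small, depending on $B$ and $M$, and let $n_*$ be the least dyadic number with $c_*n_*^2\geq K$. Use smooth even multipliers to split $\zeta$ into $O(\log K)$ pieces, indexed by dyadic $1\leq n\leq n_*$. The $n$th piece has $|y|\geq\frac12n\sqrt T$ if $n>1$, and $|y|\leq2n\sqrt T$ if $n<n_*$. The commutators of these multipliers with $\ell^2$ and $|\ell|^2$ are $O_K(T^{-3/8})$, so each piece also solves \eqref{zeta}. Denote one piece by $\zeta$, and set $t_n=\max(T,c_*n^2T)$.

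Suppose first that $T<t\leq t_n$. Let $D$ be the multiplier $y^{-2}1_{|y|\geq n\sqrt T/2}$ and put $Q=\int\ell^2\bar\zeta\,D\bar\zeta\,d\xi$. Up to errors that are $o(1)$ in $L_t^1$, we have
\begin{align*}
\tfrac d{dt}\|\zeta\|_2^2&=\tfrac\lambda t\operatorname{Im}\int\ell^2\bar\zeta^2\,d\xi,\\
t\tfrac d{dt}Q&=\tfrac i{2t}\int\ell^2\bar\zeta^2\,d\xi+O\bigl(\tfrac1{n^2T}\|\zeta\|_2^2\bigr).
\end{align*}
For the second identity we integrated by parts twice; terms in which a derivative falls on $\ell^2$ are $O_K(t^{-1}T^{-3/8})$. Thus $\|\zeta\|_2^2+2\lambda t\operatorname{Re}Q$ has derivative $O(\|\zeta\|_2^2/n^2T)$, up to the same errors. It is comparable to $\|\zeta\|_2^2$ because $c_*$ is small. Gronwall's inequality gives $\|\zeta(t)\|_2\lesssim1$ for $t\leq t_n$. This disposes of $n=n_*$.

For $n<n_*$ and $t\geq t_n$, we have $\|t^{-2}\zeta''\|_2\lesssim t_nt^{-2}\|\zeta\|_2$. Without this term, \eqref{zeta} is the linearization of the flow $\Phi$, whose propagator from $t'$ to $t$ is $O(\langle\log(t/t')\rangle)$. Hence
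\[
\|\zeta(t)\|_2\lesssim\langle\log\tfrac t{t_n}\rangle\biggl[1+\int_{t_n}^t\tfrac{t_n}{\tau^2}\|\zeta(\tau)\|_2\,d\tau\biggr].
\]
Gronwall's inequality yields $\|\zeta(t)\|_2\lesssim\langle\log(t/t_n)\rangle\lesssim\log K$. Summing over $n$ completes the proof.
\end{proof}

The next lemma is an averaging estimate that will be applied with arbitrary bounded coefficients. A tilde denotes the Fourier transform in $s$, with dual variable $m$.

\begin{lemma}[Averaging]\label{L:avg}
Let $2\leq R\leq T^{10}$ and $\beta=\frac12-\eps$. Given $\Psi(s,x)$ supported in $|x|\leq T^{10}$, define
\[
\Xi(s,y)=T^{-1}\int e^{-is\theta}\Psi(s,x)\,dx,\qtq{where}\theta=\tfrac{y^2-2xy}{4T}.
\]
Then
\[
\int_{\frac R2\leq|y|\leq2R}\int_{|m|\leq T^{30}}\frac{|\tilde\Xi(m,y)|^2}{\langle m\rangle^{2\beta}}\,dm\,dy\lesssim\frac{T^{C\eps}}R\int\|\Psi(\cdot,x)\|_{H_s^\beta}^2\,\frac{dx}{|x|+R}.
\]
\end{lemma}

\begin{proof}
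We have $\tilde\Xi(m,y)=T^{-1}\int\tilde\Psi(m+\theta,x)\,dx$. All variables are $O(T^C)$, so replacing $2\beta$ by $1$ in a weight, or discarding a logarithm, costs at most $T^{C\eps}$. Put
\[
\Lambda=|x|+R\qtq{and}\rho=|x-y|+\sqrt{T\langle m\rangle}.
\]
We claim that
\begin{equation}\label{avg1}
\int_{|x|\leq T^{10}}\frac{\Lambda\,dx}{\rho\langle m+\theta\rangle}\lesssim\frac TR\log T.
\end{equation}
Where $\rho\geq\Lambda/100$, this follows from $|\partial_x\theta|\sim R/T$. Elsewhere we have $|x|\sim R$ and, since $4T\theta=(x-y)^2-x^2$, also $|m+\theta|\sim R^2/T$. The integrand is then $O(TR^{-1}[|x-y|+\sqrt T]^{-1})$, and \eqref{avg1} follows.

By Cauchy--Schwarz,
\[
|\tilde\Xi(m,y)|^2\lesssim\frac{T^{C\eps}}{TR}\int\frac\rho\Lambda\langle m+\theta\rangle^{2\beta}|\tilde\Psi(m+\theta,x)|^2\,dx.
\]
We multiply by $\langle m\rangle^{-1}$, integrate in $(m,y)$, and change variables to $m'=m+\theta$. For fixed $x$ and $m'$, we have $m=m''-\tau$, where $\tau=(x-y)^2/4T$ and $m''$ is independent of $y$. Therefore
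\[
\int\frac{\rho\,dy}{\langle m\rangle}\lesssim T\int_0^{T^C}\Bigl[\frac1{\langle m''-\tau\rangle}+\frac1{\sqrt{\tau\langle m''-\tau\rangle}}\Bigr]d\tau\lesssim T\log T,
\]
which gives the result.
\end{proof}

Diffuseness enters through the last two lemmas of this section.

\begin{lemma}\label{L:osc}
Fix $\chi\in C_c^\infty(0,\infty)$. For $T\geq1$, uniformly in $\tau,y,q,\xi\in\R$,
\[
\biggl|\int_{|x|\leq T^3}\int\chi(\tfrac tT)\,t^{-\frac32}e^{i\tau t+i\frac{(x-y)^2-2q}{4t}}a(x)e^{-ix\xi}\,dt\,dx\biggr|\lesssim T^{-\frac\delta5}.
\]
\end{lemma}

\begin{proof}
Set $z=(x-y)/2\sqrt T$, $p=T\tau$, and $P=\langle p\rangle$. The time integral equals $T^{-1/2}k(z^2-\frac q{2T})$, where $k(r)=\int\chi(t)t^{-3/2}e^{i(pt+r/t)}\,dt$. We may write
\[
k(r)=P^{-\frac12}e^{i\phi(r)}\alpha(\tfrac rP),
\]
with $\phi$ real and
\[
|\phi'|+P|\phi''|\lesssim1,\qquad|\alpha(\rho)|+|\alpha'(\rho)|\lesssim\langle\rho\rangle^{-2}.
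\]
For $|p|\leq1$ this holds with $\phi=0$. For $|p|>1$ it follows from stationary phase, with $\phi(r)=p\phi_0(r/p)$. Here $\phi_0\in C_c^\infty$ equals $2\sqrt\rho$ near $\{t^2:t\in\operatorname{supp}\chi\}$.

Let $\kappa=\delta/5$. The region $|z|\geq T^\kappa P^{1/2}$ contributes $O(T^{-\kappa})$, as one sees by changing variables to $z^2/P$. On the complement, the phase has second $z$-derivative $O(T^{2\kappa})$, and the factor $\alpha$ has $z$-derivative $O(T^\kappa)$. Divide this region into $O(T^{2\kappa}P^{1/2})$ intervals of $z$-length at most $\frac12T^{-\kappa}$. On each, $P^{1/2}k$ is a plane wave times a function with bounded $BV$ norm. We apply \eqref{BV} with $L=T^{1/2-\kappa}\geq T^{2/5}$. The total is
\[
\lesssim T^{2\kappa}P^{\frac12}\cdot T^{-\frac12}P^{-\frac12}L^{1-\delta}=T^\kappa L^{-\delta}\leq T^{-\frac\delta5}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:born}
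Let $L=T^{1/5}$, $T\leq\Lambda\leq T^2$, and $\rho\leq1$. Let $V$ be supported in $J\times[-\Lambda,\Lambda]$, with $|V|\lesssim T^{-1}$. Suppose that on each box of size $L^2\times L$ in this set, $TV$ is within $O(\rho)$ of a constant multiple of a plane wave $e^{i(\omega t+kx)}$. Let $f$ be $e^{it\Delta}\check\phi(t)$ or its complex conjugate. Then
\[
\biggl\|\int_Ie^{-it\Delta}(aVf)\,dt\biggr\|_2\lesssim(\rho+T^{-\frac\delta5})\|\phi\|_\X.
\]
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_\X=1$, and pair with a free wave $f_2$ of unit $L^2$ norm. Choose $O(T/L^2)$ smooth cutoffs $\chi_j$, adapted to subintervals of $I$ of length $L^2$, with $\sum\chi_j^2\leq1$ and with equality outside a set of measure $O(L^2)$. That set contributes $O(L^2/T)$. Partition $[-\Lambda,\Lambda]$ into intervals $Q$ of length between $L/2$ and $L$. At the cost of $O(\rho)$, we replace $TV$ by its plane wave approximation on each box. It remains to show, for each $j$ and all real $\omega_Q$ and $k_Q$, that
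\begin{equation}\label{born1}
\sum_Q\biggl|\int\!\!\int_Qa(x)e^{i(\omega_Qt+k_Qx)}\,\chi_jf\,\overline{\chi_jf_2}\,dx\,dt\biggr|\lesssim L^{2-\delta}.
\end{equation}

Write $\chi_je^{it\Delta}\check\phi=\int e^{-i\tau t}Y(\tau,x)\,d\tau$. As $\dot H^{1/2}\cap L^\infty$ is a scale-invariant algebra,
\[
\iint\langle L^2(\tau-\xi^2)\rangle|\hat Y(\tau,\xi)|^2\,d\xi\,d\tau\lesssim L^2.
\]
Let $k(\tau)=\sqrt{\max(\tau,0)}$, so that $(|\xi|-k(\tau))^2\leq|\tau-\xi^2|$. Splitting according to the sign of $\xi$, we obtain $Y=\sum_\pm\alpha_\pm(\tau,x)e^{\pm ik(\tau)x}$, with
\[
\int\sum_Q\|\alpha_\pm(\tau)\|_{BV(Q)}^2\,d\tau\lesssim L^{-1}\iint\bigl(|\alpha_\pm|^2+L^2|\partial_x\alpha_\pm|^2\bigr)dx\,d\tau\lesssim L.
\]
The same decomposition holds for $\chi_jf_2$. In \eqref{born1} we now apply Plancherel in $t$, then \eqref{BV} on each $Q$, and finally Cauchy--Schwarz in $(\tau,Q)$. The shifts $\omega_Q$ do not affect the last step. This gives the bound $L^{1-\delta}\cdot L$.
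\end{proof}

\section{The Direct Problem}\label{S3}

We will control the profile in the norm
\[
\|g\|_Z=\sup_R\bigl(R^{\frac12-\gamma}\|P_Rg\|_2+R^\sigma\|P_Rg\|_\infty\bigr),
\]
which satisfies $\|g\|_{C^\sigma}\lesssim\|g\|_Z\lesssim\|g\|_{H^{3/4}}$. The following criterion requires no smallness and no sign condition.

\begin{proposition}[Criterion for modified scattering]\label{P}
There exists $T_*=T_*(\delta,M)$ with the following property. Suppose that for some $T_0\geq T_*$,
\begin{equation}\label{crit}
\|g(t)\|_\infty\leq M\qtq{and}\|g(t)\|_{H^{3/4}}\leq T_0^{\eps/4}\qtq{for}t\in[\tfrac12T_0,T_0].
\end{equation}
Then for all $t\geq\frac12T_0$,
\begin{equation}\label{boot}
\|g(t)\|_\infty\leq2M\qtq{and}\|g(t)\|_Z\leq t^\eps.
\end{equation}
Moreover, \eqref{ms} and \eqref{ms2} hold with $C=C(\delta,M,T_0)$.
\end{proposition}

We use a continuity argument. Assume \eqref{boot} on $[\frac12T_0,t_*]$ for some $t_*\geq T_0$. Until the argument is closed, $J=[T,2T]$ denotes any such interval contained in $[\frac12T_0,t_*]$, and implicit constants are independent of $T_0$ and $t_*$. Every subinterval of $[\frac12T_0,t_*]$ whose endpoints have ratio at most $2$ lies in some $J$.

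On $J$, put $g^\flat=P_{\leq T^{10}}g$. By \eqref{E} and \eqref{boot},
\begin{equation}\label{trunc}
\begin{gathered}
\|g-g^\flat\|_2\lesssim T^{-9},\qquad\|\check g-\check g^\flat\|_1\lesssim T^{-4},\\
\|v\|_\infty\lesssim\|\check g\|_1\lesssim T^{C\gamma}.
\end{gathered}
\end{equation}
For large $R$ we have $P_RF(P_{\leq R/64}v)=0$. It follows that for all $R$,
\begin{equation}\label{moser}
\|P_RF(v)\|_2\lesssim\|v\|_\infty^2T^\eps R^{-\frac12+\gamma}.
\end{equation}

We first estimate the wave reflected by the smooth part of the solution. Let $a_1=a1_{|x|\leq T^{10}}$ and
\[
A_{R'}=\tfrac1{2t}U^{-1}[a_1(2t\xi)F(P_{\leq R'}v)],\qquad\Theta=1+\|v\|_{L_*^6L^\infty}.
\]

\begin{lemma}\label{L:low}
For $1\leq R'\leq R\leq T^{10}$,
\[
\biggl\|P_R\int_T^tA_{R'}\,dt'\biggr\|_\X\lesssim\Theta^5T^{C\eps}R^{-\frac12}(R')^\gamma.
\]
\end{lemma}

\begin{proof}
Define $Y(s,x)=(P_{\leq R'}v)(T/s,sx/2T)$ for $s\in[\frac12,1]$. The function $Ts^{-2}\check A_{R'}$ is a constant multiple of the function $\Xi$ in Lemma~\ref{L:avg}, with $\Psi=1_{[1/2,1]}(s)a_1(x)F(Y)$. Since $|dt|=Ts^{-2}\,ds$, we must bound $\Xi$ in $H_s^{-\beta}L^2(|y|\sim R)$. The trivial bound $\|\Xi\|_{L^2_{s,y}}\lesssim\Theta^2$ handles the case $R=1$ and the frequencies $|m|>T^{30}$. By Lemma~\ref{L:avg}, it remains to prove
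\begin{equation}\label{low1}
\Lambda^{-1}\int_{|x|\leq\Lambda}\|F(Y)(\cdot,x)\|_{H^\beta([\frac12,1])}^2\,dx\lesssim\Theta^{10}T^{2\eps}(R')^{2\gamma}
\end{equation}
for dyadic $R\leq\Lambda\lesssim T^{10}$. Here we use that extension by zero is bounded on $H^\beta$, as $\beta<\frac12$.

Let $\|\cdot\|_\Lambda$ be the $L^2$ average over $|x|\leq\Lambda$, and set $k=\Lambda/T$. This norm is bounded both by the $L^\infty$ norm and by $k^{-1/2}$ times the $L^2_\xi$ norm. We claim that
\begin{equation}\label{low2}
\|Y(s+h)-Y(s)\|_\Lambda\lesssim h^{\frac12}\Theta^3T^\eps(R')^\gamma.
\end{equation}
If $kh\geq1$, this follows from the conservation of mass. Otherwise let $R_1=\min(R',1/kh)$. When $R_1<R'$, the frequencies above $R_1$ contribute
\[
\lesssim k^{-\frac12}T^\eps R_1^{-\frac12+\gamma}\lesssim h^{\frac12}T^\eps(R')^\gamma.
\]
For the frequencies below $R_1$, equation \eqref{veq} and the bound $R_1/T\leq k$ show that the $s$-derivative has norm
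\[
\lesssim k^{-\frac12}\bigl(kR_1+\tfrac{R_1^2}T\bigr)T^\eps R_1^{-\frac12+\gamma}+\|v\|_\infty^3\lesssim h^{-\frac12}T^\eps(R')^\gamma+\|v\|_\infty^3.
\]
Integrating from $s$ to $s+h$ and using Cauchy--Schwarz on the last term gives \eqref{low2}.

It follows that the differences of $F(Y)$ are $O(h^{1/2}\Theta^5T^\eps(R')^\gamma)$ in $L_s^2$ with values in $\|\cdot\|_\Lambda$. The function $F(Y)$ itself is $O(\Theta^3)$ in this norm. The characterization of $H^\beta$ by differences now yields \eqref{low1}.
\end{proof}

By \eqref{E} and \eqref{boot}, we have $\|A-A_R\|_2\lesssim T^{-1+C\gamma}R^{-1/2}$ for $R\leq T^{10}$. Combining this with \eqref{geq}, \eqref{trunc}, \eqref{moser}, and Lemma~\ref{L:low}, we obtain
\begin{equation}\label{Xbd}
\|P_Rg\|_\X\lesssim T^{C\gamma}R^{-\frac12}\qtq{for}R\leq T^{10}.
\end{equation}
Consequently, the function $G(y)=\|\check g^\flat(\cdot,y)\|_{H_s^{1/2+\eps}}$ satisfies
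\begin{equation}\label{G}
\|G\|_{L^1\cap L^2}+\sup_RR^{\frac12}\|G\|_{L^2(|y|\geq R)}\lesssim T^{C\gamma}.
\end{equation}

Next, we show that $a$ does not affect the asymptotic ODE. Set
\[
c_0=\tfrac\sigma9\qtq{and}\Gamma=\tfrac1{c_0}.
\]

\begin{lemma}\label{L:ode}
We have
\begin{gather}
\Bigl\|\int_IA\,dt\Bigr\|_\infty\lesssim T^{-\frac\delta6},\label{Ainf}\\
\|v-g\|_{L_*^6L^\infty}+\|v-g\|_{L_t^\infty L^2}\lesssim T^{-c}.\label{vg}
\end{gather}
Furthermore, for $\frac12T_0\leq t_1\leq t\leq t_*$,
\begin{align}
\bigl\||g(t)|-|g(t_1)|\bigr\|_{L^2\cap L^\infty}&\lesssim t_1^{-c_0},\label{mod}\\
\|g(t)-\Phi_{t/t_1}(g(t_1))\|_{L^2\cap L^\infty}&\lesssim t_1^{-c_0}\langle\log\tfrac t{t_1}\rangle.\label{ode}
\end{align}
\end{lemma}

\begin{proof}
Recall that $A=e^{it\xi^2}\F(aF(u))$. By \eqref{E} and \eqref{trunc}, we may restrict $a$ to $|x|\leq T^3$ and replace $g$ by $g^\flat$, with an error $O(T^{-3})$ in \eqref{Ainf}. Since $\|A\|_\infty\lesssim1$, we may also smooth $1_I$ at unit scale divided by $T$, with an error $O(T^{-1})$. The smoothed cutoff is a superposition of exponentials $e^{i\tau t}$ of total mass $O(\log T)$. The formula for the free propagator gives
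\[
F(e^{it\Delta}\check g^\flat)=Ct^{-\frac32}\iiint e^{i\frac{(x-y)^2-2q}{4t}}\check g^\flat(y_1)\overline{\check g^\flat(y_2)}\check g^\flat(y_3)\,dy_1\,dy_2\,dy_3,
\]
where $y=y_1-y_2+y_3$. On $J$, the product of the three profiles is a superposition of exponentials $e^{i\tau t}$ of total mass $O(G(y_1)G(y_2)G(y_3))$. Lemma~\ref{L:osc} and \eqref{G} give the bound $T^{-\delta/5+C\gamma}$, which proves \eqref{Ainf}.

For \eqref{vg}, let $R_*=T^{1/2+\sigma/8}$. The kernel of $U-1$, localized to $|y|\lesssim R$, has $L^1$ norm $O(R^2/T)$. Thus
\[
\|(U-1)P_{\leq R_*}g\|_\infty+\|P_{>R_*}g\|_\infty\lesssim T^{\eps-\frac\sigma4}.
\]
By \eqref{Str}, \eqref{trunc}, and \eqref{Xbd}, we also have $\|UP_{>R_*}g\|_{L_*^4L^\infty}\lesssim T^{-\sigma/16+C\gamma}$. Interpolation with \eqref{trunc} gives the $L_*^6L^\infty$ bound. Next, $|e^{iy^2/4t}-1|\lesssim\min(1,y^2/T)$, so \eqref{boot} and \eqref{moser} imply
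\[
\|v-g\|_2+\|2tN(g,g,g)-F(g)\|_2\lesssim T^{-\frac14+C\gamma}\leq T^{-\frac15}.
\]

For $t_1,t_2\in J$, consider
\[
e=g(t_2)-g(t_1)+i\lambda\int_{t_1}^{t_2}F(g)\,\tfrac{dt}{2t}.
\]
We have just shown that $e=O_{L^\infty}(T^{-\delta/6})+O_{L^2}(T^{-1/5})$, while \eqref{boot} gives $\|e\|_{C^\sigma}\lesssim T^\eps$. Splitting at frequency $T^{1/5}$ and using Bernstein's inequality, we find $\|e\|_\infty\lesssim T^{-\sigma/6}$. By Gronwall's inequality,
\[
\|g(t_2)-\Phi_{t_2/t_1}(g(t_1))\|_\infty\lesssim T^{-\frac\sigma6}.
\]
The inequality $\|\phi\|_2\lesssim\|\phi\|_\infty^{2/3}\|\xi\phi\|_2^{1/3}$ and \eqref{E} give the bound $T^{-c_0}$ in $L^2$. We obtain \eqref{mod} and \eqref{ode} by summing over dyadic time intervals, using that $\Phi$ preserves moduli and has logarithmic Lipschitz constant.
\end{proof}

In particular, $\Theta\lesssim1$. Now define
\[
W=P_{\leq T^{1/8}}g(T)\qtq{and}\ell=\Phi_{t/T}(W).
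\]
Then $\|\partial_\xi^jW\|_\infty\lesssim T^{j/8}$ for $j\leq 2$. For every fixed $K$, Lemma~\ref{L:ode} and \eqref{boot} show that on $[T,\min(KT,t_*)]$,
\begin{equation}\label{ell}
\|v-\ell\|_{L_*^6L^\infty}\lesssim_KT^{-c}\qtq{and}\|\ell\|_{C^\sigma}\lesssim_KT^\eps.
\end{equation}

We can now show that the medium acts perturbatively, whatever its size. Write $g^h=g(\cdot+h)$.

\begin{lemma}\label{L:gain}
For $\phi\in\X$,
\begin{equation}\label{gain1}
\biggl\|\int_IU^{-1}\bigl[a(2t\xi)\bigl(2|v|^2U\phi+v^2\overline{U\phi}\bigr)\bigr]\tfrac{dt}{2t}\biggr\|_2\lesssim T^{-c}\|\phi\|_\X.
\end{equation}
If $h=1/R$ and $\frac12R^{1/3}\leq T\leq R^\Gamma$, then
\begin{equation}\label{gain2}
\Bigl\|\int_I(A^h-A)\,dt\Bigr\|_2\lesssim T^{-c\gamma}R^{-\frac12+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ell}, we may replace $v$ by $\ell$ in \eqref{gain1}. The bounds $\|\xi W\|_2\lesssim1$ and $\|W\|_{C^\sigma}\lesssim T^\eps$ imply $|\ell|=|W|\lesssim T^\eps\langle\xi\rangle^{-c}$. We may thus restrict to $|x|=|2t\xi|\leq T^{51/50}$. In the original variables, what remains has the form considered in Lemma~\ref{L:born}, with $V$ a multiple of
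\[
t^{-1}|\ell(t,\tfrac x{2t})|^2\qtq{or}t^{-1}e^{i\frac{x^2}{2t}}\ell(t,\tfrac x{2t})^2.
\]
On a box of size $T^{2/5}\times T^{1/5}$, the phase $x^2/2t$ differs from an affine function by $O(T^{-1/10})$, and $Tt^{-1}$ and $\ell$ vary by $O(T^{-1/10})$. This proves \eqref{gain1}.

We next claim that
\begin{equation}\label{gain3}
\Bigl\|P_{R_1}\int_IA\,dt\Bigr\|_2\lesssim T^{-c\gamma}R_1^{-\frac12+\gamma}\qtq{for}T^{\frac1{3\Gamma}}\leq R_1\leq T^{10}.
\end{equation}
Let $R'=R_1T^{-c_1}$, where $0<c_1\leq\frac1{6\Gamma}$ is to be chosen. Then $R'\geq T^{1/6\Gamma}$, so \eqref{ell} gives $\|P_{>R'}v\|_{L_*^6L^\infty}\lesssim T^{-c}$, with $c$ independent of $c_1$. With $\phi=g^\flat-P_{\leq R'}g$, the difference $A-A_{R'}$ consists of three parts: the integrand in \eqref{gain1}, terms at least quadratic in $P_{>R'}v$, and truncation errors controlled by \eqref{E} and \eqref{trunc}. Using \eqref{Xbd}, we obtain
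\[
\Bigl\|\int_I(A-A_{R'})\,dt\Bigr\|_2\lesssim T^{-c+C\gamma}(R')^{-\frac12}+T^{-8}.
\]
This is acceptable once $c_1$ is small compared with $c$. By Lemma~\ref{L:low}, the term $A_{R'}$ contributes $T^{C\eps-c_1\gamma}R_1^{-1/2+\gamma}$. This is also acceptable, since $\eps=\gamma^2$. Thus \eqref{gain3} holds.

To deduce \eqref{gain2}, we sum \eqref{gain3} against the factor $\min(1,R_1/R)$. The frequencies $R_1\leq T^{1/3\Gamma}\leq R^{1/3}$ contribute $O(R^{-2/3})$, because $\|\int_IA\|_2\lesssim1$. The frequencies above $T^{10}$ contribute $O(T^{-8})$, as one sees by solving \eqref{geq} for $A$ and using \eqref{trunc}.
\end{proof}

The difference $z=g^h-g$ solves the linear equation
\begin{equation}\label{zeq}
i\partial_tz=\LL z+(A^h-A),
\end{equation}
where
\[
\LL z=\lambda\bigl[N(z,g^h,g^h)+N(g,z,g^h)+N(g,g,z)\bigr].
\]
This operator has the form \eqref{Lop}, with $V_1=|v|^2+|v^h|^2$ and $V_2=vv^h$.

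The final ingredient is that $\LL$ moves very little of $z$ across windows slightly wider than $h$. Fix a real Schwartz function $\omega_0$, with $\omega_0\geq1$ on $[-\frac1{10},\frac1{10}]$ and $\check\omega_0$ supported in $[-1,1]$. Given $\xi_0\in\R$, set
\[
\kappa=\tfrac\delta{18},\qquad\mu=R^{-1+\kappa},\qquad\omega(\xi)=\omega_0\bigl(\tfrac{\xi-\xi_0}{10\mu}\bigr).
\]

\begin{lemma}[Commutator estimate]\label{L:comm}
If $h=1/R$ and $\frac12R^{1/3}\leq T\leq R^\Gamma$, then uniformly in $\xi_0$,
\[
\Bigl\|\int_I[\omega,\LL]z\,dt\Bigr\|_2\lesssim T^{C\gamma}R^{-\frac12-\frac\kappa{16}}.
\]
\end{lemma}

\begin{proof}
By \eqref{trunc}, we may replace $g$ by $g^\flat$ throughout, with an error $O(T^{-4+C\gamma})$. Consider the term of $\LL z$ in which $z$ occupies the $j$th slot. In \eqref{Ny}, the $H_s^{1/2+\eps}$ norms of the inputs are $O(G_k(y_k))$, where
\[
G_j=\min(1,|y|/R)\,G\qtq{and}G_k=G\qtq{for}k\neq j.
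\]
By \eqref{G}, we have $\|G_j\|_2\lesssim T^{C\gamma}R^{-1/2}$.

In the variable $y$, multiplication by $\omega$ is convolution with an $L^1$-bounded kernel supported in $|y'|\leq1/\mu$. Since $\omega$ is real, the commutator is a superposition of translates of operators \eqref{Ny} with symbol
\[
e^{-i\frac q{2t}}-e^{-i\frac{q'}{2t}}.
\]
Here $q'$ is obtained from $q$ by replacing $y_j$ with $y_j\pm y'$.

Let $B=R^{\kappa/8}$, and split each exponential using the cutoff $\varphi(q/TB)$, respectively $\varphi(q'/TB)$. Where $|q|\geq TB$, the exponential oscillates in $s$ with frequency at least $B/2$. We then use the bound
\[
\biggl|\int_{s_1}^{s_2}e^{i\theta s}\psi(s)\,ds\biggr|\lesssim\langle\theta\rangle^{-\frac12}\|\psi\|_{H^{1/2+\eps}}
\]
to gain a factor $B^{-1/2}=R^{-\kappa/16}$. By Young's inequality, this contribution is acceptable.

It remains to treat $m(q)-m(q')$, where $m(q)=e^{-iq/2t}\varphi(q/TB)$. Let
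\[
d=|y_j-y_2|\quad\text{if }j\in\{1,3\},\qquad d=\min_{k=1,3}|y_2-y_k|\quad\text{if }j=2.
\]
Then $|\partial_{y_j}q|\leq2|q|/d$, and hence $|\partial_{y_j}m(q)|\lesssim B/d$. It follows that
\[
|m(q)-m(q')|\lesssim\mathcal K(d),\qtq{where}\mathcal K(d)=\min\bigl(1,\tfrac B{\mu|d|}\bigr).
\]
We must therefore estimate in $L^2_y$ the integral of $\mathcal K(y_j-y_k)G_1G_2G_3$, where exactly one of $j$ and $k$ equals $2$. Put $R_-=R^{1-\kappa/2}$, so that $B/(\mu R_-)=R^{-3\kappa/8}$. There are three regions.

If $|y_j|\leq R_-$, we use $\|G_j\|_{L^2(|y|\leq R_-)}\lesssim T^{C\gamma}R^{-1/2-\kappa/4}$. If $|y_j|>R_-$ and $|y_k|\leq\frac12R_-$, we use $\mathcal K\lesssim R^{-3\kappa/8}$. In the remaining region $|y_k|>\frac12R_-$. The integral is then the convolution of $G$ with a function of $\pm(y_j-y_k)$, which is bounded by $\mathcal K\,\|G_j\|_2\|G\|_{L^2(|y|>R_-/2)}$. Since $\|\mathcal K\|_2\lesssim(B/\mu)^{1/2}$, this region contributes
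\[
\lesssim T^{C\gamma}\bigl(\tfrac B{\mu R_-}\bigr)^{\frac12}R^{-\frac12}=T^{C\gamma}R^{-\frac12-\frac{3\kappa}{16}}.
\]
All three bounds are acceptable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
For large $T_0$, \eqref{crit} implies \eqref{boot} with strict inequalities on $[\frac12T_0,T_0]$. By \eqref{mod}, we have $\|g(t)\|_\infty\leq\frac32M$ up to time $t_*$. We will show that $\|g(t)\|_Z\lesssim t^{\eps/2}$ on $[T_0,t_*]$. As $g\in C_tH^{3/4}$, this closes the continuity argument.

The piece $P_1g$ is controlled by the mass. Fix $R\geq2$, let $h=1/R$ and $z=g^h-g$, and define
\[
n(t)=R^{\frac12-\gamma}\|z(t)\|_2+R^{\frac12+\sigma}\sup_{\xi_0}\|z(t)\|_{L^2(|\xi-\xi_0|\leq1/R)}.
\]
The symbol $e^{-ihy}-1$ does not vanish for $\frac R2\leq|y|\leq2R$. Hence $P_Rg$ is the convolution of $z$ with a Schwartz kernel at scale $1/R$, and
\[
R^{\frac12-\gamma}\|P_Rg\|_2+R^\sigma\|P_Rg\|_\infty\lesssim n(t).
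\]
Let $t_-=\max(T_0,R^{1/3})$ and $t_+=\max(T_0,R^\Gamma)$. We bound $n(t)$ in three ranges of time.

For $T_0\leq t\leq t_-$, \eqref{E} and \eqref{crit} give $\|z\|_2\lesssim T_0^{\eps/4}R^{-2/3}$, which suffices.

For $t_-<t\leq t_+$, we have $h\leq t^{-1/\Gamma}$. By \eqref{ell}, both $v$ and $v^h$ are within $O_K(T^{-c})$ of $\ell$ in $L_*^6L^\infty$. Thus Lemma~\ref{L:flow} applies to \eqref{zeq} with $\nu=\eps/4$, provided $T_*$ is large. Using \eqref{gain2}, we obtain
\[
\|z(t)\|_2\lesssim t^{\frac\eps4}R^{-\frac12+\gamma}.
\]
We also apply Lemma~\ref{L:flow} to the equation
\[
i\partial_t(\omega z)=\LL(\omega z)+[\omega,\LL]z+\omega(A^h-A).
\]
The commutator is controlled by Lemma~\ref{L:comm}. By \eqref{Ainf} and $T\gtrsim R^{1/3}$, the integral of the last term over $I$ has $L^2$ norm $\lesssim\mu^{1/2}T^{-\delta/6}\lesssim R^{-1/2-\kappa/2}$. There are $O(\log R)$ dyadic time intervals, and $T\leq R^\Gamma$ on each. As $\kappa/16>\sigma$ and $\gamma$ is small,
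\[
\|\omega z(t)\|_2\lesssim t^{\frac\eps4}R^{-\frac12-\frac\kappa{16}+C\gamma}\leq t^{\frac\eps4}R^{-\frac12-\sigma}.
\]
Thus $n(t)\lesssim t^{\eps/4}$ in this range.

For $t>t_+$, we use \eqref{ode} with $t_1=t_+$. Since $t_+^{-c_0}\leq R^{-1}$,
\[
|z(t)|\lesssim|z(t_+)|\log t+O_{L^2\cap L^\infty}(R^{-1}\log t).
\]
Hence $n(t)\lesssim t^{\eps/4}\log t\lesssim t^{\eps/2}$, and \eqref{boot} holds for all $t\geq\frac12T_0$.

Finally, \eqref{ode} shows that $\Phi_{1/t}(g(t))$ converges in $L^2\cap L^\infty$, at the rate $t^{-c_0}\log t$. Denoting the limit by $w_+$, we obtain \eqref{ms}, and \eqref{vg} then gives \eqref{ms2}. Times $t\leq T_0$ are covered by \eqref{E}. Estimate \eqref{ms} determines first $|w_+|$ and then $w_+$.
\end{proof}

To verify the criterion, we use the following result of Deift and Zhou \cite{DZ} (Theorem~1.10 in the arXiv version), rescaled and written in our notation. \emph{If $a=0$, $\lambda>0$, and $u_0\in H^{1,1}$, then there is a function $W_0$ such that}
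\begin{equation}\label{DZ}
\|v(t)-\Phi_t(W_0)\|_\infty=O(t^{-\frac15})\qtq{as}t\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first show that if $a=0$ and $\lambda\geq0$, then each solution satisfies
\begin{equation}\label{int}
\sup_{t\geq1}\bigl(\|g(t)\|_\infty+t^{-\frac\eps8}\|g(t)\|_{H^1}\bigr)<\infty.
\end{equation}
This is clear if $\lambda=0$. If $\lambda>0$, then \eqref{DZ} and \eqref{E} show that $W_0$ is bounded and that, for large $t$,
\[
\|W_0^h-W_0\|_\infty\lesssim_{u_0}(t|h|^{\frac12}+t^{-\frac15})\log t.
\]
Choosing $t=|h|^{-1/3}$, we see that $W_0$ is H\"older continuous. Therefore $V_1=2|v|^2$ and $V_2=v^2$ satisfy the hypothesis of Lemma~\ref{L:flow} for all large $T$, with $W=P_{\leq T^{1/8}}\Phi_T(W_0)$. Since $\partial_\xi g$ solves $i\partial_tz=\LL z$ with these potentials, we obtain $\|g\|_{H^1}\lesssim_{u_0}t^{\eps/8}$. Then $\|g-v\|_\infty\lesssim t^{-1/4}\|g\|_{H^1}\to0$, and \eqref{int} follows.

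We claim that there is an integer $n=n(\delta,M)$ such that, under the hypotheses of the theorem with $\eta=1/n$, Proposition~\ref{P} applies with some $T_0\leq n$ and with $M$ replaced by some integer in $[M,n]$. This claim implies the theorem.

Suppose it fails, and choose a counterexample $(\lambda_n,a_n,u_{0,n})$ for each $n$. Passing to a subsequence, we may assume that $\lambda_n\to\lambda$ and that $u_{0,n}\to u_0\in H^{1,1}$ strongly in $L^2$. We may also assume that the same alternative, (i) or (ii), holds for all $n$.

In case (i), we have $\lambda\geq0$ and $a_n\rightharpoonup0$ weak-$*$ in $L^\infty$. On bounded time intervals, $u_n$ is bounded in $H^{1,1}$ and $\partial_tu_n$ is bounded in $H^{-1}$. By Arzel\`a--Ascoli and uniqueness in $L_t^\infty H^1$, the sequence $u_n$ converges in $C_tL^2$ to the solution with $a=0$ and data $u_0$. In case (ii), $u_n\to0$ in $C_tL^2$ by conservation of mass.

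In both cases the limit satisfies \eqref{int}. By interpolation with \eqref{E}, we have $g_n\to g$ in $H^{3/4}\subset L^\infty$, uniformly on compact subsets of $[1,\infty)$. Choose an integer $M'>M+\sup_{t\geq1}\|g\|_\infty$. Then choose $T_0\geq T_*(\delta,M')$ so large that $g$ satisfies \eqref{crit}, for $M'$, with strict inequalities. The same holds for $g_n$ when $n$ is large, a contradiction.
\end{proof}

\section{The Inverse Problem}\label{S:inverse}\label{S4}

Identity \eqref{energy} is the conservation of energy, evaluated at $t=0$ and $t=\infty$. To justify it, we must show that repeated reflections do not carry energy to infinite frequency.

\begin{proposition}\label{P:H2}
If $u_0\in H^2$ lies in the domain of $S_{\lambda,a}$, then $\|u(t)\|_{H^2}\lesssim_{u}t^\eps$ for $t\geq1$.
\end{proposition}

\begin{proof}
By Kato's $H^2$ theory \cite{Caz}, we have $u\in C_t^1L^2\cap C_tH^2$. This theory differentiates the equation only in time, so it requires no regularity of $a$. The function $z=\F e^{-it\Delta}\partial_tu$ solves $i\partial_tz=\LL z+E$. Here $\LL$ is given by \eqref{Lop} with $V_1=2|v|^2$ and $V_2=v^2$, and $E$ is the integrand in \eqref{gain1} with $\phi=z$.

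By the proof of Theorem~\ref{T1}, the estimates of Section~\ref{S3} hold for all large $T$. Since $\Theta\lesssim1$, the equation for $z$ gives $\|z\|_\X\lesssim\|z\|_{H^1_sL^2}\lesssim\sup_J\|z\|_2$. Thus \eqref{gain1} implies
\[
\Bigl\|\int_IE\,dt\Bigr\|_2\lesssim T^{-c}\sup_J\|z\|_2.
\]
Fix a large $t_0$, and let $m(t)=\sup_{t_0/2\leq\tau\leq t}(\tau/t_0)^{-\eps}\|z(\tau)\|_2$. Lemma~\ref{L:flow} with $\nu=\eps<c$ yields
\[
m(t)\lesssim m(t_0)+t_0^{-c}m(t).
\]
Hence $m$ is bounded and $\|\partial_tu\|_2\lesssim_ut^\eps$. The result follows from \eqref{nls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Proposition~\ref{P:H2}, we have $\|\xi^2g(t)\|_2\lesssim_ut^\eps$. Interpolating with \eqref{mod},
\[
\bigl\|\xi\bigl(|g(2T)|-|g(T)|\bigr)\bigr\|_2\lesssim_uT^{\frac{\eps-c_0}2}.
\]
This is summable over dyadic $T$, so $\xi|g(2^j)|\to\xi|w_+|$ in $L^2$. By \eqref{trunc}, we also have $\|u(t)\|_4^4\lesssim t^{-1}\|v(t)\|_\infty^2\to0$. Conservation of energy now gives \eqref{energy}.

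Suppose that $|S_{\lambda,a}|=|S_{\mu,b}|$ on a nonempty open set $\mathcal O\subset H^{1,1}$, and let $d=\lambda+a-\mu-b$. Fix $u_0\in\mathcal O\cap H^2$ and $\psi\in C_c^\infty$. By \eqref{energy}, the polynomial
\[
\tau\mapsto\int d(x)\,|u_0+\tau\psi|^4\,dx
\]
vanishes for all small real $\tau$. Its leading coefficient $\int d\,|\psi|^4\,dx$ is therefore zero. Concentrating $\psi$ at a Lebesgue point of $d$, we find that $d=0$ almost everywhere. Finally, diffuse functions have mean zero, so
\[
\lambda-\mu=\lim_{L\to\infty}\tfrac1L\int_0^Ld(x)\,dx=0.
\]
It follows that $a=b$ almost everywhere.
\end{proof}

\end{document}
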